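\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Def}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\cA{\mathcal{A}}
\newcommand\cG{\mathcal{G}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cR{\mathcal{R}}
\newcommand\bu{\mathbf{u}}
\newcommand\bv{\mathbf{v}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CL}{CL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ch}{ch}
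\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\WZ}{WZ}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Spectral Asymmetry in Terms of Symbols]{Spectral Asymmetry and Multiplicative Anomaly of Pseudo-Differential Operators in Terms of Symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, modulo integers and in terms of symbols, the regularized trace of an arbitrary pseudo-differential projection on a closed manifold. This solves a problem posed by Kontsevich and Vishik in 1994. The answer is the sum of a Chern--Simons invariant of the principal symbol and the integral of an explicit local density. In particular, it gives the fractional part of the $\eta$-invariant of every self-adjoint elliptic operator. We also obtain a formula for the multiplicative anomaly which is valid for all spectral cuts, and a construction of the determinant Lie group from symbols. As an application we show that the $\eta$-invariant of a differential operator with algebraic coefficients is a period divided by a power of $\pi$.
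\end{abstract}

\maketitle

\section{Introduction}\label{S:introd}

The $\zeta$-regularized determinant of an elliptic operator cannot be recovered from the symbol. Its two anomalies behave better. They are
\begin{itemize}
\item the ratio of the determinants defined by two spectral cuts;
\item the ratio $\Det AB/(\Det A\cdot\Det B)$.
\end{itemize}
Neither changes under smoothing perturbations, so one expects formulae for them in terms of symbols.

Such formulae have been available only under restrictions. Kontsevich and Vishik \cite{KV,KVshort} and Okikiolu \cite{Ok} expressed the second ratio through the non-commutative residue, provided that the cuts for $B$ and $AB$ are joined by a continuous family of principal angles for the operators $A^tB$. Braverman's theorem \cite[Th.~5.1]{Br}, that the symmetrized determinant of odd class operators is multiplicative up to sign, rests on their formula and inherits this hypothesis. The first ratio is the exponential of $2\pi i$ times a regularized trace of a spectral projection. This trace includes the $\eta$-invariant as a special case and is not a residue. In this paper we compute both ratios for arbitrary operators and cuts on an arbitrary closed manifold.

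\subsection{The generalized spectral asymmetry}\label{SS:Iasym}
Let $M$ be a closed Riemannian manifold. Let $P$ be a classical pseudo-differential projection of order zero on $M$, and let $Q$ be an elliptic operator of positive order with a spectral cut. The number
\[
   \Tr^QP\ =\ \Tr(PQ^{-s})\big|_{s=0}
\]
is the {\em generalized spectral asymmetry} of Kontsevich and Vishik. Modulo $\ZZ$ it depends only on the symbols. They computed its variation and showed that it governs the global structure of their determinant Lie group. In the introduction to \cite{KV} they wrote: ``The main unsolved problem in algebraic definition of the determinant Lie group is obtaining a formula for this spectral asymmetry in terms of symbols.''

Our main result is such a formula. Like the index theorem, it has two forms. For the first one, embed $M$ in $\RR^N$. From the symbol of $P$ and the Bott element of the normal bundle we construct an explicit matrix-valued series $\bv=v+hv_1+\cdots$ on $\RR^{2N}$, equal to $1$ outside a compact set. Then, cf. Corollary~\ref{C:explicit},
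\begin{equation}\label{E:Iexplicit}
   \Tr^QP\ \equiv\ \WZ(v)+\frac1{2\pi i}\,\cL_0(\bv)-\Res(P\ell_Q)\mod\ZZ .
\end{equation}
Here $\WZ(v)$ is the Wess--Zumino term of the map $v$, and $\cL_0(\bv)$ is the constant term of the closed expression \eqref{E:L}. The residue accounts for the choice of $Q$, cf. \eqref{E:ell}. Only finitely many homogeneous components of the symbols enter.

\subsection{The Chern--Simons form of the formula}\label{SS:ICS}
Let $L\to S^*M$ be the image of the principal symbol of $P$, with its induced connection. It extends to a stably complex manifold $W$ with boundary $S^*M$. The second form of the formula, Theorem~\ref{T:CS}, reads
\begin{equation}\label{E:ICS}
   \Tr^QP\ \equiv\ \int_W\ch(L)\,\Td(W)\ +\ \int_{S^*M}\Omega \mod\ZZ,
\end{equation}
where $\Omega$ is a polynomial in the jets of the symbols. Thus the whole non-local part of the spectral asymmetry is a Chern--Simons invariant of the principal symbol. In particular this holds for the $\eta$-invariant of any self-adjoint elliptic operator, cf. Corollary~\ref{C:eta}.

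\subsection{The multiplicative anomaly and the determinant Lie group}\label{SS:Ianomaly}
We prove \eqref{E:Iexplicit} and \eqref{E:ICS} for all loops of invertible operators, a projection corresponding to the loop $e^{2\pi itP}$. The loop $A^tB^t(AB)^{-t}$ then yields the multiplicative anomaly with no condition on the three cuts, cf. Theorem~\ref{T:anomaly}. It is the exponential of a local term and of the Chern--Simons invariant of the loop of principal symbols. In Theorem~\ref{T:group} we construct the determinant Lie group from symbols alone.

\subsection{Operators with algebraic coefficients}\label{SS:Iperiod}
All the integrals in \eqref{E:Iexplicit} are finite dimensional. We use this in Theorem~\ref{T:period} to show that if $M\subset\RR^N$ and a self-adjoint elliptic differential operator $A$ are defined over the algebraic numbers, then $\pi^{N+1}\eta(A)$ is a period in the sense of Kontsevich and Zagier \cite{KZ}.

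\subsection{The method and earlier work}\label{SS:Iearlier}
The proof has three steps. We cut off the loop at frequency $1/h$, so that the spectral asymmetry becomes the constant term in the logarithm of a semiclassical Fredholm determinant. We move this determinant to $\RR^N$. There we compute it by an exact identity between traces. The last two steps give a Szeg\H o type theorem for symbols which need not have a logarithm, cf. Theorem~\ref{T:szego}.

Several special cases of the problem were known. For Dirac type operators the $\eta$-invariant modulo $\ZZ$ is given by the Atiyah--Patodi--Singer theorem \cite{APS}, and also by means of embeddings, cf. Bismut--Zhang \cite{BZ} and Freed--Lott \cite{FL}. For general operators two homotopy invariant quantities had been computed: the change of $\eta$ under twisting by a flat bundle \cite{APS}, and its fractional part for a differential operator whose order and dimension have opposite parities, cf. Savin--Schulze--Sternin \cite{SSS}. Perrot \cite{Pe} identified the cyclic cohomology class of the cocycle $\Tr^Q[\,\cdot\,,\cdot\,]$ with the Todd class; \eqref{E:ICS} is a secondary counterpart of his theorem.

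The use of an embedding comes from Atiyah and Singer \cite{AS}. Elliott, Natsume and Nest \cite{ENN} used the harmonic oscillator, and the fact that derivatives on $\RR^{2N}$ become inner after quantization, to derive the index theorem from a classical limit. We borrow both ideas. The polynomial in Lemma~\ref{L:identity} is akin to the non-commutative Chern--Simons action of Polychronakos \cite{Po}. The constant term of a semiclassical determinant on $\RR^N$ was studied by Melrose and Rochon \cite{MR} as the adiabatic determinant; Theorem~\ref{T:flat} evaluates this term.

\section{Preliminaries}\label{S:prelim}

Throughout, $M$ is a closed Riemannian manifold of dimension $n\ge1$, and $\CL^0(M,E)$ is the algebra of classical pseudo-differential operators of order $\le0$ on a complex vector bundle $E$. We write $\sigma_{-j}$ for the homogeneous components of a symbol and $\det$ for the Fredholm determinant.

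\subsection{Weighted traces}\label{SS:weighted}
A {\em weight} is an invertible classical elliptic operator $Q$ of order $m_Q>0$ together with an Agmon angle. The angle defines $Q^s$ and $\log Q$, cf. \cite{Se}, and is omitted from the notation. For a classical or logarithmic operator $C$, let $\Tr^QC$ be the constant term of $\Tr(CQ^{-s})$ at $s=0$. If $C$ is classical, the pole at $s=0$ is simple with residue $\Res C/m_Q$, where $\Res$ is the non-commutative residue. For a weight $A$ one has $\log\Det A=\Tr^A\log A$.

We need two cases of the formula for the change of weight, cf. \cite[Lemma~0.1]{Ok}, \cite[Prop.~3.5]{Br}. For classical $C$,
\begin{equation}\label{E:weights}
   \Tr^{Q}C-\Tr^{Q'}C\ =\ -\Res\Big[C\Big(\frac{\log Q}{m_Q}-\frac{\log Q'}{m_{Q'}}\Big)\Big],
\end{equation}
and for a weight $A$,
\begin{equation}\label{E:TrlogA}
   \Tr^Q\log A=\log\Det A+\cR(A),\qquad
   \cR(A):=\frac{m_A}2\Res\Big[\Big(\frac{\log A}{m_A}-\frac{\log Q}{m_Q}\Big)^2\Big].
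\end{equation}

\subsection{Reduction to a trivial bundle}\label{SS:trivial}
Let $\nabla$ be a connection on $E$, and let $\tau^E_{x,x'}$ be the parallel transport from $x'$ to a nearby point $x$ along the shortest geodesic. For every $J\ge2$ there are bundle maps $\jmath:E\to M\times\CC^r$ and $\jmath':M\times\CC^r\to E$ such that
\begin{equation}\label{E:gram}
   \jmath'(x)\,\jmath(x')\ =\ \tau^E_{x,x'}+O\big(\operatorname{dist}(x,x')^J\big).
\end{equation}
Indeed, use a partition of unity in $x$, and in each chart replace $\tau^E$ by its Taylor polynomial in $x'-x$ multiplied by a cut-off in $x'$. The result is a finite sum of products of a function of $x$ and a function of $x'$. Note that $\jmath'\jmath=1$ and $\jmath'\circ d\circ\jmath=\nabla$.

On the trivial bundle we use the scalar weight $Q_0=(1+\Delta)^{1/2}$. Extend $Q$ to $\jmath E\oplus\ker\jmath'$ by any weight of the same order and with the same angle. Then \eqref{E:weights} gives
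\begin{equation}\label{E:ell}
   \Tr^QC=\Tr^{Q_0}(\jmath C\jmath')-\Res(C\ell_Q),\qquad
   \ell_Q:=\frac{\log Q}{m_Q}-\jmath'(\log Q_0)\jmath .
\end{equation}

\subsection{Semiclassical operators}\label{SS:semicl}
Let $X$ be $M$, a Euclidean space, or the total space of a vector bundle over $M$. A family of operators on $X$, depending on a small $h>0$, is {\em negligible} if its kernel is $O(h^\infty)$ in the Schwartz space of $X\times X$. Let $\cA(X)$ consist of the families which, up to negligible ones, are finite sums of operators given in charts by kernels
\[
   (2\pi h)^{-\dim X}\int e^{i(x-x')\cdot\xi/h}\,a(x,x',\xi,h)\,d\xi,
\]
where $a$ is matrix-valued, compactly supported and smooth up to $h=0$. We use the following standard facts, cf. \cite[Ch.~7--9]{DS}, \cite[Ch.~4,~14]{Zw}. They also hold with smooth parameters.

\smallskip
(S1) Each $K\in\cA(X)$ has a compactly supported formal symbol $\sigma_h(K)=\sum_{j\ge0}h^ja_j(x,\xi)$, which determines $K$ up to negligible families. All such symbols occur. The space $\cA(X)$ is an algebra, and symbols are multiplied by the rule
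\[
   a*b\ =\ \sum_\mu\frac{(-ih)^{|\mu|}}{\mu!}\,\partial_\xi^\mu a\;\partial_x^\mu b .
\]
The norm of $K$ on $L^2$ is $O(1)$, and $\Tr K$ has an asymptotic expansion in the powers $h^{j-\dim X}$. On $\RR^N$ this expansion is $(2\pi h)^{-N}\int\tr\sigma_h(K)\,dx\,d\xi$.

(S2) The families $1+K$ with invertible principal symbol $1+a_0$ are invertible for small $h$ and form a group $\cG(X)$. Hence a negligible change of such a family multiplies its determinant by $1+O(h^\infty)$.

(S3) Let $H=h^mA$, where $A$ is a self-adjoint elliptic differential operator of order $m$ on $M$, or let $H$ be the operator $D$ of Subsection~\ref{SS:bott} on $\RR^k$. Then $f(H)\in\cA$ for $f\in C_c^\infty(\RR)$. Write the $*$-inverse of $\lambda-\sigma_h(H)$ as $\sum h^jr_j(\lambda)$. The $j$-th coefficient of $\sigma_h(f(H))$ is the sum of the residues of $f(\lambda)r_j(\lambda)$ at the eigenvalues of the principal symbol of $H$, with $f$ replaced by its Taylor series. By the Helffer--Sj\"ostrand formula, each $C^i$-norm of this coefficient is bounded by some $C^J$-norm of $f$, if the support of $f$ is fixed.

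(S4) Let $\cA_0\subset\cA(M)$ be the ideal of families whose symbols vanish near the zero section. For $C\in\CL^0$ set $\sigma_h(C)=\sum h^j\sigma_{-j}(C)$ on $T^*M\setminus0$. If $K\in\cA_0$, then $CK$ and $KC$ lie in $\cA_0$, and their symbols are the $*$-products.

\smallskip
Fix a smooth real function $\phi$ on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set $\phi_h=\phi(hQ_0)$. By (S3), $\phi_h\in\cA(M)$, and its symbol is $1$ for $|\xi|<1$ and $0$ for $|\xi|>2$.

\begin{Lem}\label{L:commutator}
If $C\in\CL^0(M,\CC^r)$, then $[C,\phi_{4h}]\in\cA_0$. On $T^*M\setminus0$ its symbol is the $*$-commutator of the symbols.
\end{Lem}
\begin{proof}
Write $[C,\phi_{4h}]=(1-\phi_{4h})C\phi_{4h}-\phi_{4h}C(1-\phi_{4h})$. Since $\phi_{4h}-\phi_{16h}\in\cA_0$, it suffices by (S4) to show that $(1-\phi_{4h})C\phi_{16h}$ and $\phi_{16h}C(1-\phi_{4h})$ are negligible. All iterated commutators of $C$ with $Q_0$ are bounded. Hence the matrix element of $C$ between eigenfunctions of $Q_0$ with eigenvalues $\lambda,\lambda'$ is $O(|\lambda-\lambda'|^{-\infty})$. Only pairs with $\lambda\ge1/(4h)$ and $\lambda'\le1/(8h)$ contribute, and for them it is $O(\lambda^{-\infty})$. The claim follows from Weyl's law.
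\end{proof}

\begin{Lem}\label{L:mellin}
There is a constant $\kappa$, depending only on $\phi$, such that for every $C\in\CL^0(M,\CC^r)$
\[
   \Tr(C\phi_h)\ =\ \sum_{j=1}^nc_jh^{-j}+(\kappa-\log h)\Res C+\Tr^{Q_0}C+O(h)
\]
with some $c_j\in\CC$.
\end{Lem}
\begin{proof}
Let $T(h)=\Tr(C\phi_h)$. As $h\,\partial_h\phi_h\in\cA_0$, the function $hT'(h)$ has an expansion in powers of $h$. Therefore $T(h)=\sum_{j=1}^n c_jh^{-j}+c\log h+c_0+O(h)$. For $\operatorname{Re}s>n$,
\[
   \int_0^\infty T(h)\,h^{s-1}dh\ =\ \Tr(CQ_0^{-s})\int_0^\infty\phi(\rho)\,\rho^{s-1}d\rho .
\]
The polar part of the left hand side at $s=0$ is $-c/s^2+c_0/s$. The last integral equals $1/s+\kappa+O(s)$, which defines $\kappa$. Hence $c=-\Res C$ and $c_0=\Tr^{Q_0}C+\kappa\Res C$.
\end{proof}

\subsection{Chern--Simons invariants}\label{SS:CS}
For a bundle with a connection of curvature $F$, and for a map $g$ to $\GL_r(\CC)$, we set
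\[
   \ch=\tr e^{iF/2\pi},\qquad
   \ch(g)=\sum_{j\ge0}\frac{j!}{(2j+1)!\,(2\pi i)^{j+1}}\,\tr(g^{-1}dg)^{2j+1}.
\]
We use the integrality theorem \cite{AH}: if $X$ is a stably complex manifold without boundary, then $\int_X\ch\cdot\Td(X)$ is an integer on every compactly supported class in $K^{\dim X}(X)$.

Identify $T(T^*M)$ with the pull-back of $TM\otimes\CC$, so that $\xi_j+ix_j$ are complex coordinates in the flat case. A {\em filling} of $S^*M$ is a compact $2n$-manifold $W$ with a complex structure on $TW\oplus\RR^{2l}$, for some $l$, whose collar is identified, as a stably complex manifold, with the collar of the unit ball bundle in $T^*M$. Let $\Td(W)$ be the Todd form of a connection which on the collar is pulled back from the Levi-Civita connection. All data extended from $S^*M$ to $W$ will be constant in the normal direction on the collar.

\begin{Def}\label{D:CS}
Let $L$ be a vector bundle with a connection on $S^*M$, and let $g:[0,1]\times S^*M\to\GL_r(\CC)$ satisfy $g_0=g_1=1$. Extend each of them to a filling, keeping $g_0=g_1=1$, and set
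\[
   \CS(L)=\int_W\ch(L)\Td(W),\qquad \CS(g)=\int_{[0,1]\times W}\ch(g)\Td(W)\qquad\text{in }\CC/\ZZ .
\]
\end{Def}

The extensions exist. Indeed, the Grassmannians and the loop space of $\GL_r(\CC)$ have torsion free homology concentrated in even degrees \cite{Bo}. The complex bordism ring is also concentrated in even degrees \cite{Mi}. So the odd complex bordism groups of these spaces vanish. Gluing two fillings and applying the integrality theorem, we see that the invariants do not depend on the choices.

If $L$ is the image of an idempotent matrix function $p$, with the connection $p\circ d$, then
\begin{equation}\label{E:CSp}
   \CS(e^{2\pi itp})\ =\ \CS(L).
\end{equation}
Indeed, for $g=e^{2\pi itp}$ we have $g^{-1}dg=2\pi i\,p\,dt+\theta$ with $\theta^2=-4\sin^2(\pi t)\,(dp)^2$. Since $\int_0^1(4\sin^2\pi t)^jdt=\binom{2j}j$, the integral of $\ch(g)$ over $t$ is $\ch(L)$.

\section{Semiclassical determinants on the Euclidean space}\label{S:flat}

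In this section we compute the determinant of an element of $\cG(\RR^N)$ up to a factor $1+O(h)$. On $\RR^{2N}$ put
\[
   \omega=\sum d\xi_j\wedge dx_j,\qquad \vartheta=\sum(\xi_j\,dx_j-x_j\,d\xi_j),
\]
and use the orientation $\omega^N$.

\begin{Def}\label{D:WZ}
Let $\bv=v+hv_1+\cdots$ be the symbol of an element of $\cG(\RR^N)$ acting on $\CC^R$-valued functions, where $R>N$. Since $\pi_{2N}(\GL_R(\CC))=0$, there is a smooth homotopy $w:[0,1]\times\RR^{2N}\to\GL_R(\CC)$ from $1$ to $v$, equal to $1$ outside a compact set. Set
\[
   \WZ(v)\ =\ \int_{[0,1]\times\RR^{2N}}\ch(w)\ \in\ \CC/\ZZ .
\]
Let $\cL(\bv;h)$ be the sum of the terms of degree $\le0$ in $h$ of the series
\begin{equation}\label{E:L}
   \frac1{N!\,(2\pi h)^N}\sum_{l=1}^N\frac{(-ih)^{l-1}}{l\binom{2l}l}
   \int_{\RR^{2N}}\omega^{N-l}\wedge\vartheta\wedge\tr\big(\bv^{-1}*d\bv\big)^{2l-1},
\end{equation}
where the inverse and the power are taken with respect to $*$. Let $\cL_0(\bv)$ be the coefficient of $h^0$.
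\end{Def}

The number $\WZ(v)$ is independent of $w$ by the integrality theorem. Note that $\cL(\bv;h)$ involves only $\bv$ modulo $h^{N+1}$, and no homotopy.

\begin{Thm}\label{T:flat}
If $V\in\cG(\RR^N)$ has symbol $\bv$, then
\[
   \det V\ =\ \exp\big(2\pi i\WZ(v)+\cL(\bv;h)+O(h)\big).
\]
\end{Thm}

For the proof we consider operators with coefficients in the exterior algebra generated by $dx_j$ and $d\xi_j$. The trace extends to them as a graded trace. Set
\[
   Z\ =\ \sum_j\Big(dx_j\,\partial_{x_j}-\frac ih\,d\xi_j\,x_j\Big).
\]
Then $Z^2=\frac ih\,\omega$ is central. For $K\in\cA(\RR^N)$, the commutator $[Z,K]$ has coefficients in $\cA(\RR^N)$ and symbol $d\sigma_h(K)$.

\begin{Lem}\label{L:identity}
Let $V_t$ be a smooth path in $\cG(\RR^N)$. Put $\alpha=V^{-1}\dot V$, $\theta=V^{-1}[Z,V]$ and $c_l=\binom{2l}l^{-1}$. Then
\begin{equation}\label{E:identity}
   Z^{2N}\Tr\alpha\ =\ c_N\Tr(\theta^{2N}\alpha)+\frac d{dt}\sum_{l=1}^N\frac{c_l}l\,Z^{2N-2l}\Tr(Z\theta^{2l-1}).
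\end{equation}
\end{Lem}
\begin{proof}
Every product under a trace below contains a factor with Schwartz kernel, so the trace is cyclic. Let $Z'=V^{-1}ZV=Z+\theta$. From $Z'^2=Z^2$ we get
\[
   Z\theta=-\theta Z',\qquad Z'\theta=-\theta Z,\qquad ZZ'+Z'Z=2Z^2-\theta^2 .
\]
In particular, $\theta^2$ commutes with $Z$ and $Z'$. Also $\dot\theta=Z'\alpha-\alpha Z'$. Hence
\begin{align*}
   \frac d{dt}\Tr(Z\theta^{2l-1})
   &=\sum_{j=0}^{2l-2}(-1)^j\Tr\big(\theta^{2l-2-j}Z\theta^j\,\dot\theta\big)\\
   &=\Tr\big(\theta^{2l-2}\,(lZ+(l-1)Z')\,(Z'\alpha-\alpha Z')\big)\\
   &=(4l-2)\,Z^2\Tr(\theta^{2l-2}\alpha)-l\Tr(\theta^{2l}\alpha).
\end{align*}
Multiply by $c_lZ^{2N-2l}/l$ and sum over $l$. The sum telescopes, because $(4l-2)c_l/l=c_{l-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{T:flat}}
Choose a path $V_t$ in $\cG(\RR^N)$ from $1$ to $V$ with symbol $w_t+t(\bv-v)$. Divide \eqref{E:identity} by $Z^{2N}=(i/h)^N\omega^N$ and integrate over $t$. The left hand side gives a logarithm of $\det V$. By (S1), and since $dx\,d\xi=\omega^N/N!$, the first term on the right gives
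\[
   \frac{N!}{(2N)!\,(2\pi i)^N}\int_0^1dt\int_{\RR^{2N}}\tr\big((w_t^{-1}dw_t)^{2N}w_t^{-1}\dot w_t\big)+O(h)
   \ =\ 2\pi i\int\ch(w)+O(h).
\]
The second term contributes only at $t=1$. For $K\in\cA(\RR^N)$ we have
\[
   \Tr(ZK)\ \sim\ \frac ih\,(2\pi h)^{-N}\int\vartheta\,\tr\sigma_h(K)\,dx\,d\xi ,
\]
and the symbol of $\theta$ at $t=1$ is $\bv^{-1}*d\bv$. So the expansion of this contribution is \eqref{E:L}.\hfill$\square$

\section{Semiclassical determinants on a closed manifold}\label{S:szego}

In this section we associate to $U\in\cG(M)$ an element of $\cG(\RR^N)$ with the same determinant. Fix an isometric embedding $M\subset\RR^N$. Let $\nu$ be the normal bundle and let $k=N-n$. Choose $\delta>0$ so that $(x,y)\mapsto x+y$ embeds the set $\{|y|<2\delta\}\subset\nu$ in $\RR^N$.

The normal connection splits a covector at $(x,y)\in\nu$ into a horizontal part $\xi\in T_x^*M$ and a vertical part $\eta\in\nu_x$. Setting $z=\eta+iy$ we identify $T^*\nu$ with the pull-back $\cN$ of $\nu\otimes\CC$ to $T^*M$.

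\subsection{The Bott projection}\label{SS:bott}
Let $\eps$ be the grading of $\Lambda^\bullet(\nu\otimes\CC)$. On functions on $\nu_x$ with values in $\Lambda^\bullet(\nu_x\otimes\CC)$ consider
\[
   D=\mathsf d+\mathsf d^*,\qquad \mathsf d=-i\sum_{j=1}^k\mathsf e_j\wedge(h\partial_{y_j}+y_j),
\]
where $\mathsf e_j$ is an orthonormal basis of $\nu_x$. The operator $D$ is $O(k)$-invariant and anticommutes with $\eps$. Its principal symbol is $\mathsf c(z)=(\bar z\wedge)+(\bar z\wedge)^*$. Its square is a harmonic oscillator with eigenvalues $0,2h,4h,\dots$ of finite multiplicity. The kernel is spanned by the invariant function $e^{-|y|^2/2h}$, which has degree zero.

Fix a smooth odd real function $\beta$, equal to $\pi$ on $[\delta,\infty)$. Then
\[
   \Pi=\tfrac12\big(1+\eps\,e^{i\beta(D)}\big),\qquad \Pi_\infty=\tfrac12(1-\eps)
\]
are projections commuting with $D^2$. Their difference is $\eps$ times a function of $D$ supported in $[-\delta,\delta]$. Their principal symbols are
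\begin{equation}\label{E:b}
   b=\tfrac12\big(1+\eps\,e^{i\beta(\mathsf c(z))}\big),\qquad b_\infty=\tfrac12(1-\eps).
\end{equation}

Let $K\in\cA(M)$ act on $\CC^r$-valued functions. After a negligible change its kernel is supported near the diagonal. Let $\tau_{x,x'}$ be the parallel transport in $\nu$, acting on $\Lambda^\bullet$-valued functions on the fibers. Denote by $\widetilde K$ the operator on $\nu$ with the operator-valued kernel $K(x,x')\otimes\tau_{x,x'}$. It commutes with $\eps$ and with all functions of $D$.

\begin{Lem}\label{L:lift}
For $f\in C_c^\infty(\RR)$ we have $f(D)\widetilde K\in\cA(\nu)$. The principal symbol is $a_0(x,\xi)\otimes f(\mathsf c(z))$, where $a_0$ is the principal symbol of $K$. Each coefficient of the full symbol at $(x,\xi,z)$ is bilinear in finite jets of $\sigma_h(K)$ at $(x,\xi)$ and of $\sigma_h(f(D))$ at $z$, and is polynomial in $z,\bar z$ and the Taylor coefficients of $\tau$ on the diagonal.
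\end{Lem}
\begin{proof}
Work in a chart with an orthonormal frame of $\nu$. Let $a$ and $a'$ be amplitudes of $K$ and $f(D)$. The kernel of $f(D)\widetilde K$ is, up to negligible terms,
\[
   (2\pi h)^{-N}\iint e^{\frac ih\left((x-x')\cdot\xi+(y-\tau y')\cdot\eta\right)}\,
   a(x,x',\xi,h)\otimes a'(y,\tau y',\eta,h)\,\Lambda^\bullet\tau\;d\xi\,d\eta .
\]
Write $\tau=1+\sum(x_j-x_j')\,T_j(x,x')$ and substitute $\zeta_j=\xi_j-\langle T_jy',\eta\rangle$. The phase becomes $(x-x')\cdot\zeta+(y-y')\cdot\eta$, so the operator lies in $\cA(\nu)$. On the diagonal the $-T_j$ are the connection matrices, and hence $\xi$ is the horizontal part of $(\zeta,\eta)$. The remaining statements follow from the usual passage from an amplitude to a symbol.
\end{proof}

\subsection{The product with the Bott element}\label{SS:product}
Let $U=1+K\in\cG(M)$ have symbol $\bu=u+hu_1+\cdots$. Define an operator $V$ on $\nu$ by
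\begin{equation}\label{E:V}
   V\ =\ (1+\widetilde K\Pi)\,(1+\widetilde K\Pi_\infty)^{-1}
\end{equation}
on the spectral subspace $\{|D|\le\delta\}$, and by $V=1$ on its orthogonal complement.

We check that the inverse exists and that $V\in\cG(\nu)$. Let $1+K'$ be inverse to $U$ up to a negligible family. Let $F=f(D)$, where $f\in C_c^\infty(\RR)$ is even and equals $1$ near $[-\delta,\delta]$. By Lemma~\ref{L:lift} the operator
\[
   S\ =\ 1+F^2\widetilde K+F^2\widetilde K'+(F\widetilde K)(F\widetilde K')
\]
lies in $1+\cA(\nu)$ and has principal symbol $1$. So $S\in\cG(\nu)$. On $\{|D|\le\delta\}$ the operator $\widetilde K$ is compact and $(1+\widetilde K)(1+\widetilde K')=S$. Therefore $1+\widetilde K$ is invertible there, and on the whole space
\begin{equation}\label{E:V2}
   V\ =\ 1+\widetilde K(\Pi-\Pi_\infty)\Big(1-\Pi_\infty+\Pi_\infty(1+F\widetilde K')S^{-1}\Big).
\end{equation}
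Thus $V\in\cG(\nu)$, with principal symbol
\begin{equation}\label{E:v}
   v\ =\ \big(1+(u-1)\otimes b\big)\,\big(1+(u-1)\otimes b_\infty\big)^{-1}.
\end{equation}

The symbol of $V-1$ is supported in $\{|z|\le\delta\}$. After a negligible change we may therefore transplant $V$ to $\RR^N$. We regard $\Lambda^\bullet(\nu\otimes\CC)$ as a subbundle of $\Lambda^\bullet\CC^N$ and extend $V$ by $1$ on the orthogonal complement. This gives an element of $\cG(\RR^N)$ with matrices of size $r2^N>N$. We denote its symbol by $\bv$ and call it the {\em Bott product} of $\bu$.

By \eqref{E:V2} and Lemma~\ref{L:lift}, every coefficient of $\bv^{\pm1}$ at $(x,\xi,z)$ is a non-commutative polynomial in $u^{-1}$ and the jets of $\bu$ at $(x,\xi)$. The coefficients of this polynomial are smooth $\operatorname{End}\Lambda^\bullet\CC^N$-valued functions, independent of $\bu$ and $r$. Also $\bv=1$ over any open set where $\bu=1$.

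\begin{Thm}\label{T:szego}
Let $U\in\cG(M)$ and let $\bv$ be the Bott product of its symbol. Then
\[
   \det U\ =\ \exp\big(2\pi i\WZ(v)+\cL(\bv;h)+O(h)\big).
\]
\end{Thm}
\begin{proof}
By (S2) and Theorem~\ref{T:flat} it suffices to show that \eqref{E:V} has the same determinant as $U$. The eigenspaces of $D^2$ form finite rank bundles over $M$. The operator $V$ preserves the sections of each of them, and is the identity on all but finitely many.

The bundle $\ker D$ is trivialized by a parallel section, and on it $\Pi=1$, $\Pi_\infty=0$. So $V$ restricts there to $U$. On any other eigenbundle put $T=\exp\frac i2\big(\pi\operatorname{sign}D-\beta(D)\big)$. Then $T\eps T^{-1}=\eps T^{-2}=-\eps e^{i\beta(D)}$, that is, $T\Pi_\infty T^{-1}=\Pi$. Since $T$ commutes with $\widetilde K$, the operators $1+\widetilde K\Pi$ and $1+\widetilde K\Pi_\infty$ are conjugate on this eigenbundle. Both differ from $1$ by smoothing operators, so the restriction of $V$ has determinant $1$.
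\end{proof}

\section{The explicit formula}\label{S:explicit}

In this section we apply Theorem~\ref{T:szego} to loops of classical symbols. Let $Q$ be a weight on $E$. Let $\gamma_t$, $0\le t\le1$, be a smooth path of invertible elliptic operators in $\CL^0(M,E)$, such that $\gamma_0=1$ and $\gamma_1-1$ is smoothing. Put
\[
   \hat\gamma_t=1+\jmath(\gamma_t-1)\jmath',\qquad
   \alpha_t=\hat\gamma_t^{-1}\,\partial_t\hat\gamma_t=\jmath\,\gamma_t^{-1}\dot\gamma_t\,\jmath' .
\]
On $T^*M\setminus0$ define formal symbols $\bu_t$ by
\begin{equation}\label{E:u}
   \partial_t\bu_t=\bu_t*\sigma_h(\alpha_t)*\sigma_h(\phi_h),\qquad \bu_0=1 .
\end{equation}
This is a triangular system of linear ordinary differential equations for the coefficients. By uniqueness, $\bu_t=\sigma_h(\hat\gamma_t)$ for $|\xi|<1$ and $\bu_t=1$ for $|\xi|>2$. Hence $\bu:=\bu_1$ equals $1$ outside the shell $1\le|\xi|\le2$, and we extend it by $1$ to the zero section.

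\begin{Def}\label{D:H}
Let $\bv$ be the Bott product of $\bu$. Set
\[
   H_Q(\gamma)\ =\ \WZ(v)+\frac1{2\pi i}\,\cL_0(\bv)-\frac1{2\pi i}\int_0^1\Res(\gamma_t^{-1}\dot\gamma_t\,\ell_Q)\,dt\ \in\ \CC/\ZZ .
\]
\end{Def}

This number is defined in terms of the symbols of $\gamma_t$ and $\log Q$ only.

\begin{Thm}\label{T:loop}
We have $\int_0^1\Res(\gamma_t^{-1}\dot\gamma_t)\,dt=0$ and
\begin{equation}\label{E:loop}
   \exp\int_0^1\Tr^Q(\gamma_t^{-1}\dot\gamma_t)\,dt\ =\ e^{2\pi iH_Q(\gamma)}\,\det\gamma_1 .
\end{equation}
\end{Thm}

Taking $\gamma_t=e^{2\pi itP}$ we obtain the solution of the problem of Kontsevich and Vishik.

\begin{Cor}\label{C:explicit}
Let $P\in\CL^0(M,E)$ be a projection, and let $\bv$ be the Bott product of the $*$-exponential
\[
   \bu\ =\ \exp_*\big(2\pi i\,\sigma_h(\jmath P\jmath')*\sigma_h(\phi_h)\big).
\]
Then $\Res P=0$, and for every weight $Q$
\[
   \Tr^QP\ \equiv\ \WZ(v)+\frac1{2\pi i}\,\cL_0(\bv)-\Res(P\ell_Q)\mod\ZZ .
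\]
\end{Cor}

The equality $\Res P=0$ is a theorem of Wodzicki \cite{Wo}. Here it is a by-product and is not used in the proof.

\subsection{Proof of Theorem \ref{T:loop}}\label{SS:prloop}
Join $1$ to $\gamma_1^{-1}$ by a path $k_t$ of invertible operators with $k_t-1$ smoothing. Replacing $\gamma_t$ by $\gamma_tk_t$ multiplies both sides of \eqref{E:loop} by $\det k_1$, since a commutator with a smoothing operator has trace zero. So we may assume $\gamma_1=1$. By \eqref{E:ell} we may also assume that $\gamma=\hat\gamma$ and $Q=Q_0$.

Let $Y_t$ solve $\dot Y_t=Y_t\alpha_t\phi_h$, $Y_0=1$. The operators $Y_t^{\pm1}$ are bounded uniformly in $h$, and
\[
   \det Y_1=e^{T(h)},\qquad T(h):=\int_0^1\Tr(\alpha_t\phi_h)\,dt .
\]
The symbol $\bu_t-1-(\sigma_h(\gamma_t)-1)*\sigma_h(\phi_{4h})$ has compact support in $T^*M\setminus0$. Let $R_t\in\cA_0$ have this symbol, with $R_0=0$, and set
\[
   U_t\ =\ 1+(\gamma_t-1)\phi_{4h}+R_t .
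\]
Using $\phi_{4h}\phi_h=\phi_{4h}$ we find
\[
   \dot U_t-U_t\alpha_t\phi_h\ =\ \alpha_t(\phi_{4h}-\phi_h)+(\gamma_t-1)[\alpha_t,\phi_{4h}]\phi_h+\dot R_t-R_t\alpha_t\phi_h .
\]
By (S4) and Lemma~\ref{L:commutator} this family lies in $\cA_0$. By \eqref{E:u} its symbol vanishes. Hence $\frac d{dt}(U_tY_t^{-1})$ is $O(h^\infty)$ in the trace norm, and $\det U_1=e^{T(h)}(1+O(h^\infty))$.

Now $U_1=1+R_1$ lies in $\cG(M)$ and has symbol $\bu$. Put $C=\int_0^1\alpha_t\,dt$. By Lemma~\ref{L:mellin} and Theorem~\ref{T:szego}, the exponential of
\[
   \sum_{j=1}^nc_jh^{-j}+(\kappa-\log h)\Res C+\Tr^{Q_0}C-2\pi i\WZ(v)-\cL(\bv;h)
\]
tends to $1$ as $h\to0$. This function of $h$ is continuous, so it converges to an element of $2\pi i\ZZ$. Thus the negative powers of $h$ cancel, $\Res C=0$, and $\Tr^{Q_0}C\equiv2\pi i\WZ(v)+\cL_0(\bv)$ modulo $2\pi i\ZZ$.\hfill$\square$

\section{The Chern--Simons formula}\label{S:CS}

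In this section we express the Wess--Zumino term through the invariants of Definition~\ref{D:CS}. We call a functional of $\gamma$ {\em local} if it is the integral over $S^*M$ of a density whose value at a point depends only on finite jets, at that point, of finitely many homogeneous components of the symbols of the $\gamma_t$.

\begin{Thm}\label{T:CS}
Let $E$ be a vector bundle with a connection $\nabla$ over a closed Riemannian manifold $M$, and let $Q$ be a weight on $E$.

\textup{(i)} Let $P\in\CL^0(M,E)$ be a projection with principal symbol $p$. Let $L\to S^*M$ be the image of $p$, with the connection $p\circ\nabla$. Then
\begin{equation}\label{E:CS}
   \Tr^QP\ \equiv\ \CS(L)+\int_{S^*M}\Omega(P,Q,\nabla)\mod\ZZ ,
\end{equation}
where the density $\Omega$ is defined by \eqref{E:Omega}. In a chart and a trivialization of $E$, it is a finite sum of terms $c(x,\xi)\tr(w_1\cdots w_q)$. Each $w_i$ is a derivative of a homogeneous component of the symbol of $P$ or of $m_Q^{-1}\log Q$, or a derivative of a connection matrix. The list of terms and the smooth densities $c$ do not depend on $E$, $\nabla$, $P$ or $Q$.

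\textup{(ii)} Let $\gamma$ be as in Section~\ref{S:explicit}, and let $g_t$ be the principal symbol of $\hat\gamma_t$. Then $H_Q(\gamma)-\CS(g)$ is congruent modulo $\ZZ$ to a local functional of $\gamma$.
\end{Thm}

We prove the theorem in Subsection~\ref{SS:prCS}.

\begin{Cor}\label{C:eta}
Let $A$ be a self-adjoint classical elliptic operator of positive order. Let $P$ be its non-negative spectral projection, and let $Q$ be the sum of $|A|$ and the orthogonal projection onto $\ker A$. Then
\[
   \frac{\eta(A)+\dim\ker A}2\ \equiv\ \CS(L)+\int_{S^*M}\Omega(P,Q,\nabla)-\frac12\,\zeta_Q(0)\mod\ZZ,
\]
where $L$ is the positive spectral subbundle of the principal symbol of $A$.
\end{Cor}
\begin{proof}
One has $2\Tr(PQ^{-s})=\eta_A(s)+\dim\ker A+\zeta_Q(s)$.
\end{proof}

Recall that $\zeta_Q(0)$ is given by Seeley's local formula \cite{Se}.

\begin{Rem}\label{R:CS}
(a) The term $\CS(L)$ cannot be absorbed in $\Omega$. Along a loop of idempotent symbols a continuous branch of it changes by $\int_{S^1\times S^*M}\ch(L)\Td(TM\otimes\CC)$, which need not vanish. The integral of $\Omega$ returns to its initial value.

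(b) Twisting by a flat bundle $F$ multiplies $\Omega$ by $\rank F$. So \eqref{E:CS} contains a form of the index theorem for flat bundles \cite{APS}.

(c) The density $\Omega$ is built from the embedding of $M$ and the functions $\phi$ and $\beta$. By \eqref{E:CS}, its integral modulo $\ZZ$ is independent of these choices. We do not claim this for the density itself.
\end{Rem}

\subsection{Extension to a filling}\label{SS:filling}
Extend $g$ to a filling $W$. Define $G:[0,1]^2\times W\to\GL_r(\CC)$ by
\[
   G^{-1}\partial_tG=s\,g^{-1}\partial_tg,\qquad G|_{t=0}=1,
\]
and put $g'_s=G|_{t=1}$. Then $g'_0=g'_1=1$. By \eqref{E:u}, the principal symbol of $\bu$ is $u=g'_{\phi(|\xi|)}$.

On the collar, $TW\oplus\RR^{2l}$ is the subbundle $(TM\otimes\CC)\oplus\CC^l$ of the trivial bundle $\CC^{N+l}$. From now on assume $N\ge2n$. The Stiefel manifold $U(N+l)/U(k)$ is $2k$-connected and $k\ge n$, so this inclusion extends to $W$. Let $\cN_W$ be the orthogonal complement; it extends $\cN|_{S^*M}$. We give both subbundles the connections induced from the trivial one, and use the first to define $\Td(W)$. Set
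\[
   O_W=(\tfrac12,3)\times\{z\in\cN_W:\ |z|<2\delta\},\qquad O=\partial O_W .
\]
Denote the first coordinate by $\rho$. Putting $\rho=|\xi|$, we view $O$ as an open subset of $T^*\nu$, and hence of $\RR^{2N}$. It contains the support of $v-1$. We orient $O_W$ by $-d\rho$ followed by the orientations of $W$ and of the fiber. Then the boundary orientation of $O$ is $\omega^N$.

Formula \eqref{E:b} defines projections $b,b_\infty$ in $\Lambda^\bullet\overline{\cN}_W$, which we extend by zero to $\Lambda^\bullet\CC^{N+l}$. With $u=g'_{\phi(\rho)}$, formula \eqref{E:v} defines an invertible matrix function $v_W$ on $O_W$. It equals $1$ outside a compact set and restricts to $v\oplus1$ on $O$.

\begin{Lem}\label{L:glue}
$\WZ(v)\equiv\int_{O_W}\ch(v_W)$ modulo $\ZZ$.
\end{Lem}
\begin{proof}
Choose the homotopy $w$ of Definition~\ref{D:WZ} to be constant near $t=0$ and $t=1$. Attach $O_W$, with the opposite orientation, to $(0,1)\times\RR^{2N}$ along $\{1\}\times O$. We get a manifold $X$ without boundary. The maps $w\oplus1$ and $v_W$ define a compactly supported class in $K^1(X)$. The integral of its Chern character is the difference of the two sides. So it suffices to show that $X$ is stably parallelizable.

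The first piece has the Euclidean framing. The second has the stable framing given by $TW\oplus\RR^{2l}\oplus\cN_W=\CC^{N+l}$. On $O$, up to a constant matrix, the latter is the restriction of the framing $T(T^*\nu)\cong(TM\oplus\nu)\otimes\CC=\CC^N$ of the set $\{|z|<2\delta\}\subset T^*\nu$. This set retracts onto $M$, where the framing is the Euclidean one. Hence the two stable framings are homotopic on $O$ and can be glued.
\end{proof}

\begin{Lem}\label{L:transgression}
On $O_W$ we have
\[
   \ch(v_W)\ =\ \ch(u)\wedge\big(\ch(b)-\ch(b_\infty)\big)+d\Theta,
\]
where $\ch(b)$ and $\ch(b_\infty)$ are the Chern character forms of the images of $b$ and $b_\infty$. The form $\Theta$ is supported in $\{1\le\rho\le2,\ |z|\le\delta\}$. It is the trace of a universal polynomial in $u^{\pm1}$, $b$, $b_\infty$, the projection onto $\overline{\cN}_W$, and their differentials.
\end{Lem}
\begin{proof}
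For an automorphism $w$ of a bundle with a connection $\nabla$, let $\ch(w,\nabla)$ be the Chern--Simons form of the segment from $\nabla$ to $w^{-1}\circ\nabla\circ w$, normalized by $\ch(w,d)=\ch(w)$. Integrating the Chern character over a square and over a triangle of connections gives explicit primitives of
\[
   \ch(w,\nabla)-\ch(w,\nabla')\qquad\text{and}\qquad \ch(ww',\nabla)-\ch(w,\nabla)-\ch(w',\nabla).
\]
A primitive vanishes on any open set where the square or the triangle degenerates. For the first this happens if $w=1$ or $\nabla=\nabla'$, and for the second if $w=1$.

Let $\nabla$ be the connection on $\Lambda^\bullet\CC^{N+l}$ induced by the splitting $\overline{\cN}_W\oplus\overline{\cN}_W^\perp$. It commutes with $b_\infty$. Put $\nabla^b=b\nabla b+(1-b)\nabla(1-b)$, $v'=1+(u-1)\otimes b$ and $v''=1+(u-1)\otimes b_\infty$, so that $v'=v_Wv''$. The consecutive differences of the four forms
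\[
   \ch(v_W),\quad \ch(v_W,\nabla),\quad \ch(v',\nabla)-\ch(v'',\nabla),\quad \ch(v',\nabla^b)-\ch(v'',\nabla)
\]
have primitives of the above kind. All three vanish where $u=1$ or $b=b_\infty$. Let $\Theta$ be their sum. Finally, $v'$ acts as $u\otimes1$ on $\CC^r\otimes\operatorname{Im}b$ and as $1$ on the complement, and $\nabla^b$ preserves this splitting. Hence $\ch(v',\nabla^b)=\ch(u)\wedge\ch(b)$. In the same way $\ch(v'',\nabla)=\ch(u)\wedge\ch(b_\infty)$.
\end{proof}

\begin{Prop}\label{P:WZ}
With the square oriented by $dt\wedge ds$,
\begin{equation}\label{E:WZ}
   \WZ(v)\ \equiv\ \CS(g)+\int_O\Theta-\int_{[0,1]^2\times S^*M}\ch(G)\Td(TM\otimes\CC)\mod\ZZ .
\end{equation}
\end{Prop}
\begin{proof}
We claim that the integral of $\ch(b)-\ch(b_\infty)$ over the fibers of $\cN_W$ is the form $\Td(W)$. Both are pulled back from closed $U(N+l)$-invariant forms on the Grassmannian of $k$-planes in $\CC^{N+l}$. Invariant forms are harmonic, so it suffices to compare the cohomology classes, and for this we may let $l\to\infty$. Let $x_j$ be the Chern roots of the tautological bundle. On the zero section $b=\frac12(1+\eps)$, so $\ch(b)-\ch(b_\infty)$ restricts to $\prod(1-e^{-x_j})$. This restriction is the fiber integral multiplied by the Euler class $\prod x_j$, which is not a zero divisor. Hence the fiber integral is $\prod(1-e^{-x_j})/x_j$, the Todd class of the orthogonal complement. This proves the claim.

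Since $\phi$ goes from $1$ to $0$, Lemmas~\ref{L:glue} and \ref{L:transgression} now give
\[
   \WZ(v)\ \equiv\ \int_{[0,1]\times W}\ch(g')\Td(W)+\int_O\Theta .
\]
On the four sides of the square, $G$ equals $1$, $g'$, $g$ and $1$. So \eqref{E:WZ} follows from Stokes' theorem for the closed form $\ch(G)\Td(W)$ on $[0,1]^2\times W$.
\end{proof}

\subsection{Proof of Theorem \ref{T:CS}}\label{SS:prCS}
By \eqref{E:u}, the jets of $\bu$ at $(x,\xi)$ are determined by the jets of the symbols of the $\gamma_t$ at $(x,\xi/|\xi|)$. By Subsection~\ref{SS:product} and Lemma~\ref{L:transgression}, the same is true for the integrand of $\cL_0(\bv)$ and for $\Theta|_O$ at $(x,\xi,z)$. Integrating over $|\xi|$ and $z$, we see that $\cL_0(\bv)$ and $\int_O\Theta$ are local. The last term of \eqref{E:WZ} and the residue in Definition~\ref{D:H} are local as well. This proves (ii).

Now let $\gamma_t=e^{2\pi itP}$ and $\hat p=\jmath p\jmath'$. Then $G=e^{2\pi its\hat p}$ depends only on the product $ts$, so the last term of \eqref{E:WZ} vanishes. By \eqref{E:CSp}, $\CS(g)=\CS(L)$. Hence Corollary~\ref{C:explicit} gives \eqref{E:CS} with
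\begin{equation}\label{E:Omega}
   \int_{S^*M}\Omega\ =\ \frac1{2\pi i}\,\cL_0(\bv)+\int_O\Theta-\Res(P\ell_Q).
\end{equation}
Here $\Omega$ is obtained by integrating the first two integrands over $|\xi|$ and $z$, and by writing the residue in a fixed atlas with a fixed partition of unity.

It remains to describe $\Omega$. We have $e^{2\pi it\phi\hat p}=1+(e^{2\pi it\phi}-1)\hat p$. Solving \eqref{E:u} by variation of constants, we find that $u^{-1}$ and all the coefficients of $\bu$ are non-commutative polynomials in the jets of the symbol of $\jmath P\jmath'$. Their coefficients are smooth scalar functions independent of $P$ and $r$. So the first two terms of \eqref{E:Omega} contribute a fixed finite sum of traces of words in these jets. The empty word does not occur, since both terms have zero integrand when $P=0$. In such a trace, and in the symbol of $\ell_Q$, the maps $\jmath$ and $\jmath'$ appear only through the products $\partial^\mu\jmath'\cdot\partial^{\mu'}\jmath$, with $|\mu|+|\mu'|$ bounded independently of $r$. Take $J$ in \eqref{E:gram} above this bound. Then these products are Taylor coefficients of $\tau^E$, hence polynomials in the jets of the connection matrices.\hfill$\square$

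\section{The multiplicative anomaly and the determinant Lie group}\label{S:anomaly}

In this section we draw two consequences of Theorem~\ref{T:loop} for determinants. Fix an auxiliary weight $Q$ on $E$, and let $\cR$ be the residue defined in \eqref{E:TrlogA}.

\begin{Thm}\label{T:anomaly}
Let $A$, $B$ and $C=AB$ be invertible classical elliptic operators of positive orders, each with an arbitrary Agmon angle. Put $\gamma_t=A^tB^tC^{-t}$. Then
\begin{multline*}
   \frac{\Det C}{\Det A\cdot\Det B}\ =\ \exp\Big(-2\pi iH_Q(\gamma)-\cR(C)\\
   +\int_0^1\big(\cR(C^tB^{-t}AB^tC^{-t})+\cR(C^tBC^{-t})\big)\,dt\Big).
\end{multline*}
In particular, the anomaly is $e^{-2\pi i\CS(g)}$ times the exponential of a local functional of the symbols of $A$ and $B$, where $g$ is the loop of principal symbols of $\hat\gamma$.
\end{Thm}
\begin{proof}
The operators $\gamma_t$ form a holomorphic family of order zero with $\gamma_0=\gamma_1=1$, and
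\[
   \gamma_t^{-1}\dot\gamma_t\ =\ \log(C^tB^{-t}AB^tC^{-t})+\log(C^tBC^{-t})-\log C .
\]
Apply \eqref{E:TrlogA} to each term, note that conjugate weights have equal determinants, and use Theorem~\ref{T:loop}. The last statement follows from Theorem~\ref{T:CS}(ii), because the symbols of complex powers are computed locally.
\end{proof}

\begin{Rem}
The square of the symmetrized determinant is the product of two $\zeta$-regularized determinants \cite[Prop.~4.3]{Br}. So two applications of Theorem~\ref{T:anomaly} give its anomaly up to sign without the hypothesis of \cite[Th.~5.1]{Br}.
\end{Rem}

\subsection{The determinant Lie group}\label{SS:group}
Consider the identity component of the group of invertible elliptic operators of all complex orders. The {\em determinant Lie group} $\mathbf G$ of \cite{KV} is its quotient by the subgroup of operators $1+K$ with $K$ smoothing and $\det(1+K)=1$. It is the semidirect product of the subgroup $\mathbf G^0$ of elements of order zero and the group $\{Q^s\}\cong\CC$.

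Let $\mathcal P$ be the set of pairs $(a,z)$, where $z\in\CC^\times$ and $a_t$ is a smooth path of invertible complete symbols of order zero with $a_0=1$. Define
\[
   (a,z)\,(a',z')\ =\ \Big(aa',\ zz'\exp\frac1{m_Q}\int_0^1\Res\big(a^{-1}\dot a\,[\log Q,a']\,a'^{-1}\big)\,dt\Big).
\]

\begin{Thm}\label{T:group}
The set $\mathcal P$ is a group, the pairs $(a,e^{2\pi iH_Q(a)})$ with $a_1=1$ form a normal subgroup $\mathcal K$, and $\mathbf G\cong(\mathcal P/\mathcal K)\rtimes\CC$. Here $s\in\CC$ acts by $(a,z)\mapsto(Q^saQ^{-s},z)$.
\end{Thm}
\begin{proof}
Consider the group of smooth paths $\gamma$ of invertible elliptic operators of order zero with $\gamma_0=1$. Set
\[
   \Phi(\gamma)\ =\ \Big(\sigma(\gamma),\ \exp\int_0^1\Tr^Q(\gamma^{-1}\dot\gamma)\,dt\Big)\ \in\ \mathcal P .
\]
By \eqref{E:weights}, for classical $C$ and invertible $\gamma'$,
\[
   \Tr^Q(\gamma'^{-1}C\gamma')=\Tr^{\gamma'Q\gamma'^{-1}}C=\Tr^QC+m_Q^{-1}\Res\big(C\,[\log Q,\gamma']\,\gamma'^{-1}\big).
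\]
Hence $\Phi$ is multiplicative. It is also onto. Indeed, lift $a^{-1}\dot a$ to operators $C_t$ and solve $\dot\gamma=\gamma C_t$ in all Sobolev spaces. By Duhamel's formula $\gamma_t$ differs from any lift of $a_t$ by a smoothing operator. The value of $z$ is adjusted by a path of rank one perturbations of $1$. So $\mathcal P$ is a group.

By Theorem~\ref{T:loop}, the kernel of the surjection $\gamma\mapsto\gamma_1\in\mathbf G^0$ is $\Phi^{-1}(\mathcal K)$. Therefore $\mathcal K$ is normal and $\mathbf G^0\cong\mathcal P/\mathcal K$. Finally, $\Tr^Q$ is invariant under conjugation by $Q^s$.
\end{proof}

\section{Operators with algebraic coefficients}\label{S:period}

In this section {\em semialgebraic} means semialgebraic over the field of real algebraic numbers. A {\em period} is a number whose real and imaginary parts are absolutely convergent integrals of semialgebraic functions over semialgebraic sets. Periods form a ring containing $\pi$, cf. \cite{KZ}.

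\begin{Thm}\label{T:period}
Let $M\subset\RR^N$ be a closed smooth semialgebraic submanifold with the induced metric. Let $A$ be a self-adjoint elliptic differential operator of order $m>0$ on $\CC^r$-valued functions, whose coefficients in semialgebraic charts are smooth and semialgebraic. Then $\pi^{N+1}\eta(A)$ is a period.
\end{Thm}
\begin{proof}
Let $\zeta_+(s)=\sum\lambda^{-s}$, where $\lambda$ runs over the positive eigenvalues of $A$. Since $\eta(A)$ is the difference of the numbers $\zeta_+(0)$ for $A$ and $-A$, it suffices to treat $\zeta_+(0)$.

Extend $\phi$ by $1$ to the negative axis. By (S3), $U=\exp(2\pi i\,\phi(h^mA))$ lies in $\cG(M)$. We have $\det U=e^{2\pi iT(h)}$, where $T(h)=\sum_{\lambda>0}\phi(h^m\lambda)$. The function $hT'(h)$ is the trace of an element of $\cA(M)$, and
\[
   m\int_0^\infty T(h)\,h^{ms-1}dh\ =\ \zeta_+(s)\int_0^\infty\phi(\rho)\,\rho^{s-1}d\rho .
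\]
Thus the proof of Lemma~\ref{L:mellin} and the last paragraph of Subsection~\ref{SS:prloop} apply, and give
\begin{equation}\label{E:zetaplus}
   \zeta_+(0)\ \equiv\ \WZ(v)+\frac1{2\pi i}\,\cL_0(\bv)\mod\ZZ,
\end{equation}
where $\bv$ is the Bott product of $\sigma_h(U)$.

By (S3), the right hand side is continuous in $(\phi,\beta)$ in the $C^J$-topology for some $J$. By mollification, \eqref{E:zetaplus} therefore remains true for
\[
   \phi=\tfrac4\pi\arctan q,\qquad \beta=4\arctan q' .
\]
Here $q$ and $q'$ are piecewise polynomial functions of class $C^J$ defined over $\QQ$, the function $q$ equals $1$ near $(-\infty,1]$ and $0$ near $[2,\infty)$, and $q'$ is odd and equals $1$ near $[\delta,\infty)$. Then $e^{2\pi i\phi}$ and $e^{i\beta}$ are piecewise rational. By the residue formula in (S3), the relevant coefficients of the symbols of $U$ and $\Pi$ are semialgebraic. So are the tubular map and the Taylor coefficients of $\tau$ on the diagonal, which are polynomials in the derivatives of the connection coefficients. Hence the integrands in \eqref{E:L} which contribute to $\cL_0(\bv)$ are semialgebraic, bounded and compactly supported. Thus $\pi^N\cL_0(\bv)$ is a period.

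Finally, write a homotopy from $1$ to $v$ in the form
\[
   w_t\ =\ 1+t(v-1)+t(1-t)\,\chi\,w'_t,
\]
where $\chi$ is a compactly supported semialgebraic function of class $C^1$ and $w'$ is continuous. Replace $w'$ by a polynomial with coefficients in $\QQ(i)$ which is uniformly close to it on $[0,1]\times\operatorname{supp}\chi$. The homotopy remains invertible and becomes semialgebraic. So $\pi^{N+1}\int\ch(w)$ is a period, and the theorem follows from \eqref{E:zetaplus}.
\end{proof}

\end{document}
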